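\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\makeatletter
\let\proof\@undefined
\let\endproof\@undefined
\makeatother

\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\y}{\bm{y}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Tracking Stopping Times:\\ A Direct Proof that Pruning Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Niesen and Tchamkerten showed that a tree pruning algorithm computes the
    optimal tradeoff between reaction delay and false-alarm probability when
    a stopping time bounded by $\kappa$ is tracked through noisy finite
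    alphabet observations. We give a short, self-contained proof of this
    result. The idea is that the cuts chosen by the algorithm can be applied
    to \emph{any} competing stopping rule without increasing its Lagrangian
    cost. The proof uses no backward induction, no duality theorem, and no
    prior information on the optimal rules or on the convex hull of the
    achievable points.

    The same description of the costs shows that the algorithm runs in time
    polynomial in $\kappa$ for every permutation invariant stopping time of
    an i.i.d.\ process. This removes a hypothesis from the original
    complexity result.
\end{abstract}

\begin{IEEEkeywords}
    Optimal stopping, quickest detection, sequential analysis, tree pruning
\end{IEEEkeywords}

\section{Problem Statement}
\label{sec:intro}

In the tracking stopping time (TST) problem of Niesen and
Tchamkerten~\cite{NT}, a process $\{(X_i,Y_i)\}_{i\geq 1}$ of known law is
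split between two observers. The first sees the $X_i$'s and halts at a
stopping time (s.t.) $S$. The second knows the rule $S$, sees only the
$Y_i$'s, and should halt soon after the first and rarely before. The quality
of the second observer's s.t.\ $T$ is measured by the reaction delay
$\E(T-S)^+$ and the false-alarm probability $\Pp(T<S)$.\footnote{Either
observer may randomize, using coins that are independent of the process and
of the other observer's coins.}

\begin{example}{\bf Change-Point Detection}

    Suppose that $X_i$ indicates whether a fault has occurred by time $i$,
    that $S$ is the time of the fault, and that the fault alters the law of
    the $Y_i$'s. Tracking $S$ is then the Bayesian quickest detection problem
    studied by Shiryaev~\cite{Sh}. The TST problem is more general, since it
    lets the observations made before $S$ carry information on how soon $S$
    will occur.
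\end{example}

The main result of~\cite{NT} (Theorem~4 and Corollary~5 there) solves the
problem for finite alphabets and bounded $S$. One starts from the complete
tree of observation strings and repeatedly cuts the branches that save the
most delay per unit of added false-alarm probability. The trees so obtained
are the smallest minimizers of the Lagrangian, and they give all the
break-points of the optimal tradeoff curve.

This procedure is a form of the weakest-link pruning of Breiman et
al.~\cite[Chapter~10]{BFOS}. Their analysis, and the shorter one of
Ripley~\cite[Section~7.2]{R}, rest on a backward induction for the optimal
tree at a fixed multiplier. The proof in~\cite{NT} begins in the same way. It
then shows that the optimal trees are nested, locates the transitions by a
further induction on the depth, and passes to the constrained problem through
the extreme points of the set of s.t.'s and strong duality. Chou, Lookabaugh,
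and Gray~\cite{CLG} analyzed pruning for general pairs of monotone tree
functionals, a class that includes delay and false-alarm probability. They
argue geometrically, showing that the vertices of the convex hull of the
achievable points come from nested trees, and that the edges can be followed
by cutting one branch at a time.

Each of these proofs first establishes structural properties of the optimum,
and then shows that the algorithm follows it. Our proof dispenses with the
first stage. We take an arbitrary tree, apply the algorithm's cuts to it, and
then add whatever it lacks of the algorithm's tree. Neither operation
increases the cost, for one and the same reason: the difference of two trees
is a disjoint union of branches. Existence of smallest optimal trees, their
nesting, and duality all come out as consequences.

The ingredients are classical. Writing the delay as a running sum is standard
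in quickest detection, and the increments used below appear
in~\cite[Section~V]{NT} in the study of lookahead rules. Comparing two sets
through their union and intersection is the usual exchange in lattice
optimization~\cite{To}, and is also used in~\cite{CLG}. The fact that an
initial part of a block of extreme ratio is no better than the whole block
underlies the scheduling rules of Horn~\cite{Ho} and Sidney~\cite{Si}. Dose,
Furini, and Locatelli~\cite{DFL} recently described, in terms of blocks
ordered by ratio, the linear relaxation of the precedence constrained
knapsack problem. No result from any of these works is assumed here.

Section~\ref{sec:opt} writes both costs as sums over the nodes of a tree, and
Section~\ref{sec:main} proves the main result. Section~\ref{sec:perm}, which
is not needed for that proof, strengthens the polynomial running time result
of~\cite{NT}.

\section{The Optimization Problem}
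\label{sec:opt}

Throughout, the alphabets $\mc{X}$ and $\mc{Y}$ are finite, the law of the
process is arbitrary, and $1\leq S\leq\kappa$ for some integer $\kappa$. The
tradeoff curve is
\begin{equation*}
    d(\alpha)\defeq
    \min\big\{\E(T-S)^+ : \Pp(T<S)\leq\alpha,\ T\leq\kappa\big\},
    \qquad \alpha\in[0,1],
\end{equation*}
where $T$ ranges over the possibly randomized s.t.'s with respect to
$\{Y_i\}_{i\geq 1}$. The Lagrangian is
\begin{equation*}
    J_\lambda(T)\defeq\E(T-S)^++\lambda\Pp(T<S).
\end{equation*}
The symbol $\lambda$ without a subscript always denotes a finite nonnegative
number.

A \emph{node} is a string $\y=y^n$ over $\mc{Y}$ with $0\leq n<\kappa$, and
$\rho$ is the empty string. A \emph{tree} is a set $C$ of nodes that contains
every prefix of each of its elements. (Every string counts as a prefix of
itself.) Unions and intersections of trees are trees. Trees correspond to
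non-randomized s.t.'s through
\begin{equation*}
    T(C)\defeq\min\{n\geq 0: Y^n\notin C\},
\end{equation*}
and we write $J_\lambda(C)$ for $J_\lambda(T(C))$.\footnote{Thus we record
only what~\cite{NT} calls the intermediate nodes of a tree. The trivial tree
of~\cite{NT} is $C=\emptyset$, that is, $T=0$. Admitting it is harmless, as
the optimal rules in Corollary~\ref{cor:curve} do not use it.} A randomized
s.t.\ can toss its coins in advance, one for each node, and is non-randomized
given their outcomes. Its cost $J_\lambda$ is therefore an average of costs
of trees.

Give each node the two nonnegative weights
\begin{equation*}
    u(y^n)\defeq\Pp(Y^n=y^n,\,S=n+1),\qquad
    v(y^n)\defeq\Pp(Y^n=y^n,\,S\leq n),
\end{equation*}
and put $w_\lambda\defeq v-\lambda u$. The weight of a set of nodes is the
sum of the weights of its elements.

\begin{lemma}
    \label{lem:sum}
    If $T=T(C)$, then $\Pp(T<S)=1-u(C)$ and $\E(T-S)^+=v(C)$. Hence
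    \begin{equation*}
        J_\lambda(C)=\lambda+w_\lambda(C).
    \end{equation*}
\end{lemma}
\begin{proof}
    Since $T>n$ if and only if $Y^n\in C$, it suffices to take expectations
    in
    \begin{equation*}
        \ind\{T\geq S\}=\sum_{n=0}^{\kappa-1}\ind\{T>n,\,S=n+1\},\qquad
        (T-S)^+=\sum_{n=0}^{\kappa-1}\ind\{T>n,\,S\leq n\}.\qedhere
    \end{equation*}
\end{proof}

\section{Computing $d(\alpha)$ by Pruning}
\label{sec:main}

For $\y\in C$, the \emph{branch} $C_{\y}$ consists of the elements of $C$
having $\y$ as a prefix. Two branches of $C$ are nested or disjoint, so any
union of branches is the disjoint union of the maximal ones among them. If a
tree $D$ omits $\y$, it omits all of $C_{\y}$. Consequently, for any two
trees $C$ and $D$,
\begin{equation}
    \label{eq:diff}
    C\setminus D\ \text{ is a disjoint union of branches of $C$.}
\end{equation}

By Lemma~\ref{lem:sum}, removing the branch $C_{\y}$ saves $v(C_{\y})$ in
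delay and adds $u(C_{\y})$ to the false-alarm probability. The ratio used
in~\cite{NT} is thus
\begin{equation*}
    g(\y,C)\defeq\frac{v(C_{\y})}{u(C_{\y})}.
\end{equation*}
We take it to be $\infty$ whenever $u(C_{\y})=0$; the case $0/0$ is discussed
at the end of this section. Then
\begin{equation}
    \label{eq:sign}
    g(\y,C)<\lambda\quad\Longleftrightarrow\quad w_\lambda(C_{\y})<0.
\end{equation}
To \emph{prune} $C$ is to remove all its branches of maximal ratio. A maximum
over the empty set is taken to be zero. The following lemma on a single
pruning step carries the whole argument.

\begin{lemma}
    \label{lem:step}
    Let $C$ be a tree, let $\mu\defeq\max_{\y\in C}g(\y,C)$, and let $C'$ be
    the tree obtained by pruning $C$. Let $D\subseteq C$ be any tree.
    \begin{itemize}
        \item[(a)] If $\lambda>\mu$ and $D\neq C$, then
            $J_\lambda(D)>J_\lambda(C)$.
        \item[(b)] If $\lambda\leq\mu$, then
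            $J_\lambda(D)\geq J_\lambda(D\cap C')$.
        \item[(c)] For all $\y\in C'$, we have $g(\y,C')<\mu$.
    \end{itemize}
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:sum}, claim (a) says that $w_\lambda(C\setminus D)<0$,
    which follows from~\eqref{eq:diff} and~\eqref{eq:sign}. Claim (b) says
    that $w_\lambda(D\setminus C')\geq 0$.

    Suppose $\mu<\infty$. Every branch of $C$ then has $w_\mu\leq 0$, with
    equality exactly for the branches of maximal ratio. Hence
    \begin{equation*}
        w_\lambda(D\setminus C')\;\geq\; w_\mu(D\setminus C')
        \;=\;\underbrace{w_\mu(C\setminus C')}_{=\,0}
        \;-\;\underbrace{w_\mu\big(C\setminus(C'\cup D)\big)}_{\leq\,0
        \text{ by \eqref{eq:diff}}}\;\geq\;0,
    \end{equation*}
    which is (b). For $\y\in C'$, the branch $C_{\y}$ does not have maximal
    ratio, and $C'_{\y}$ is obtained from it by removing branches that do.
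    So $w_\mu(C'_{\y})=w_\mu(C_{\y})<0$, which is (c) by~\eqref{eq:sign}.

    If $\mu=\infty$, then $u$ vanishes on $C\setminus C'$. This gives (b),
    and also $u(C'_{\y})=u(C_{\y})>0$ for $\y\in C'$, which is (c).
\end{proof}

The algorithm of~\cite{NT} iterates this step. Given a tree $C^0$, set
$\lambda_0\defeq\infty$ and, for $m=1,2,\ldots$, let
\begin{equation}
    \label{eq:alg}
    \lambda_m\defeq\max_{\y\in C^{m-1}}g(\y,C^{m-1}),\qquad
    C^m\defeq C^{m-1}\setminus
    \bigcup_{\y\in C^{m-1}:\;g(\y,C^{m-1})=\lambda_m}C^{m-1}_{\y}.
\end{equation}
Stop at the first $m\geq 1$ with $\lambda_m=0$, and call this index $M+1$. It
exists because pruning strictly shrinks a nonempty tree.

Write $C(\lambda)$ for the tree that minimizes $J_\lambda$ among the trees
contained in $C$, and is contained in every other such minimizer. Clearly
$C(0)=\emptyset$. For $\lambda>0$, the existence of $C(\lambda)$ is part of
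the next theorem.

\begin{theorem}
    \label{thm:main}
    For any nonempty tree $C^0$, we have
    $\lambda_1>\lambda_2>\cdots>\lambda_{M+1}=0$, and
    \begin{equation}
        \label{eq:main}
        C^0(\lambda)=C^m\qquad\text{whenever }
        \lambda_{m+1}<\lambda\leq\lambda_m,\quad 0\leq m\leq M.
    \end{equation}
    In particular, with $\inf\emptyset=\infty$,
    \begin{equation}
        \label{eq:threshold}
        \inf\{\lambda\geq 0: C^0(\lambda)=C^0\}=\max_{\y\in C^0}g(\y,C^0).
    \end{equation}
\end{theorem}
\begin{proof}
    The $\lambda_m$'s decrease strictly by Lemma~\ref{lem:step}(c). Let
    $\lambda_{m+1}<\lambda\leq\lambda_m$, and let $D\subseteq C^0$ be any
    tree. Applying Lemma~\ref{lem:step}(b) to $C^0,\ldots,C^{m-1}$, and then
    Lemma~\ref{lem:step}(a) to $C^m$, we get
    \begin{equation*}
        J_\lambda(D)\geq J_\lambda(D\cap C^1)\geq\cdots
        \geq J_\lambda(D\cap C^m)\geq J_\lambda(C^m),
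    \end{equation*}
    where the last inequality is strict unless $C^m\subseteq D$. This
    is~\eqref{eq:main}. Hence $C^0(\lambda)=C^0$ if and only if
    $\lambda>\lambda_1$, which gives~\eqref{eq:threshold}.
\end{proof}

Identity~\eqref{eq:threshold} is Theorem~4 of~\cite{NT}. Taking $C^{m-1}$ as
the initial tree shows, for $1\leq m\leq M$, that $\lambda_m$ is the infimum
of the $\lambda$'s with $C^{m-1}(\lambda)=C^{m-1}$, and that
$C^m=C^{m-1}(\lambda_m)$.\footnote{If $\lambda_1=\infty$, read $C^0(\infty)$
as the common value of $C^0(\lambda)$ for all large $\lambda$.} This is the
first half of Corollary~5 of~\cite{NT}. The second half is as follows.

\begin{corollary}
    \label{cor:curve}
    Let $C^0$ be the complete tree, consisting of all nodes, and put
    \begin{equation*}
        \alpha_m\defeq\Pp(T(C^m)<S),\qquad d_m\defeq\E(T(C^m)-S)^+.
    \end{equation*}
    For each $m\in\{1,\ldots,M\}$ with $\lambda_m<\infty$, we have
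    $\alpha_{m-1}<\alpha_m$ and
    \begin{equation}
        \label{eq:curve}
        d(\alpha)=d_m+\lambda_m(\alpha_m-\alpha),
        \qquad\alpha\in[\alpha_{m-1},\alpha_m].
    \end{equation}
    This value is attained by a random choice between $T(C^{m-1})$ and
    $T(C^m)$. Moreover $\alpha_M<1$, and $d(\alpha)=d_M=0$ on
    $[\alpha_M,1]$. The break-points of $d(\alpha)$ are exactly
    $\{(\alpha_m,d_m)\}_{m=1}^M$, where the first is the endpoint
    $(0,d(0))$ if $\lambda_1=\infty$.
\end{corollary}
\begin{proof}
    If $\lambda_m<\infty$, then $C^{m-1}\setminus C^m$ is a nonempty disjoint
    union of branches of ratio $\lambda_m$. By Lemma~\ref{lem:sum},
    $\alpha_m>\alpha_{m-1}$ and
    $d_{m-1}-d_m=\lambda_m(\alpha_m-\alpha_{m-1})$. So the mixture of
    $T(C^{m-1})$ and $T(C^m)$ with false-alarm probability $\alpha$ has the
    delay stated in~\eqref{eq:curve}. Conversely, $C^m$ minimizes
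    $J_{\lambda_m}$ over all trees by Theorem~\ref{thm:main}, and hence, by
    averaging, over all s.t.'s. Thus $\Pp(T<S)\leq\alpha$ implies
    \begin{equation*}
        \E(T-S)^+\geq J_{\lambda_m}(T)-\lambda_m\alpha
        \geq J_{\lambda_m}(C^m)-\lambda_m\alpha
        =d_m+\lambda_m(\alpha_m-\alpha).
    \end{equation*}

    It remains to look at the two ends of the curve. We have $\alpha_0=0$. If
    $\lambda_1=\infty$, then also $\alpha_1=0$, since $u$ vanishes on
    $C^0\setminus C^1$. At the other end, let $s$ be the least value that $S$
    takes with positive probability. Comparing $C^M$ with the constant s.t.\
    $s$ for a small $\lambda>0$ gives $\alpha_M\leq\Pp(S>s)<1$. Hence
    $\rho\in C^M$, and $g(\rho,C^M)\leq\lambda_{M+1}=0$ gives $d_M=0$.

    The intervals found therefore cover $[0,1]$. Their slopes are distinct by
    Theorem~\ref{thm:main}, which identifies the break-points.
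\end{proof}

There are $\exp(O(\kappa))$ nodes, each iteration removes at least one, and
all branch weights are obtained in one pass over the tree. The running time
is thus $\exp(O(\kappa))$, as in~\cite{NT}.

\begin{remark}
    In~\cite{NT} the ratio $0/0$ is set to $0$ rather than $\infty$. With
    that convention~\eqref{eq:threshold} can fail. If $S\equiv\kappa=3$ and
    $C$ is the tree of $T\equiv 2$, then all weights in $C$ vanish and
    $C(\lambda)\neq C$ for every $\lambda$, so the left side is $\infty$
    while the right side would be $0$. The left side does not depend on the
    convention, so Theorem~\ref{thm:main} covers every case in which the
    original identity holds, and corrects the others.

    For the algorithm started from the complete tree, the convention is
    immaterial. Indeed, for $\y=y^n$ we have
    $u(C^0_{\y})+v(\y)=\Pp(Y^n=y^n)$, so in $C^0$ the ratio $0/0$ occurs only
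    at strings of probability zero. By Lemma~\ref{lem:step}(c) it does not
    occur in any later $C^m$. The convention only decides whether these
    weightless strings are removed at the outset or carried along. Both
    versions yield the same finite multipliers and, almost surely, the same
    s.t.'s.
\end{remark}

\section{Permutation Invariant Stopping Times}
\label{sec:perm}

The \emph{composition} of a string is the vector counting the occurrences of
each letter. Following~\cite{NT}, call $S$ \emph{permutation invariant} if
$\Pp(S\leq n\mid X^n=x^n)$ depends only on the composition of $x^n$. For an
i.i.d.\ process, the input of the algorithm is then the list of these
probabilities together with the law of $(X_1,Y_1)$. We regard the alphabets
as fixed and count arithmetic operations.

Corollary~10 of~\cite{NT} gives a polynomial running time in this setting,
provided that every $T(C^m)$ is permutation invariant as well. The next
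theorem, proved in the appendix, shows that this proviso can be dropped.

\begin{theorem}
    \label{thm:poly}
    If $\{(X_i,Y_i)\}_{i\geq 1}$ is i.i.d.\ and $S$ is permutation invariant,
    then algorithm~\eqref{eq:alg}, started from the complete tree, can be
    carried out in
    $O(\kappa^{|\mc{X}||\mc{Y}|}+\kappa^{2|\mc{Y}|})$ operations. For each
    $m$ it returns $\lambda_m$, $\alpha_m$, $d_m$, and a set $Z^m$ of
    compositions such that $T(C^m)$ is the first time the composition of
    $Y^n$ lies outside $Z^m$.
\end{theorem}

The proviso fails already in very small cases.

\begin{example}
    Let the pairs $(X_i,Y_i)$ be i.i.d., equal to $(0,0)$, $(0,1)$, $(1,1)$
    with probabilities $1/2$, $1/4$, $1/4$. Let $\kappa=3$ and
    $S\defeq\min\{3,\inf\{i:X_i=1\}\}$, which is permutation invariant. The
    weights are
    \begin{equation*}
        \begin{array}{c|ccccccc}
            \y & \rho & 0 & 1 & 00 & 01 & 10 & 11\\ \hline
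            16\,u(\y) & 4 & 2 & 1 & 4 & 2 & 2 & 1\\
            16\,v(\y) & 0 & 0 & 4 & 0 & 2 & 2 & 3
        \end{array}
    \end{equation*}
    The algorithm removes $\{11\}$, $\{1,10\}$, and $\{01\}$, at the
    multipliers $3$, $2$, and $1$. The curve starts at $(0,11/16)$, and its
    break-points are $(1/16,1/2)$, $(1/4,1/8)$, and $(3/8,0)$. The tree
    $C^2=\{\rho,0,00,01\}$ contains $01$ but not $10$, so $T(C^2)$ is not
    permutation invariant.
\end{example}

\section{Remarks}

Several facts that precede the main theorem in~\cite{NT} can now be read off
from it. Smallest optimal trees exist and grow with $\lambda$
by~\eqref{eq:main}. The duality formula
$d(\alpha)=\max_{\lambda\geq 0}\min_C(J_\lambda(C)-\lambda\alpha)$ follows
from Corollary~\ref{cor:curve}, the maximum being attained at a finite
$\lambda_m$. The lower bound of~\cite[Section~III-A]{NT} is the first segment
of~\eqref{eq:curve}, extended to $[0,1]$.

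Lemma~\ref{lem:step} and Theorem~\ref{thm:main} use nothing about $u$ and $v$
except that they are nonnegative. The same proof therefore applies to the
pruning of classification trees. There $v(\y)$ is the number of leaves added
by the split at $\y$, $u(\y)$ is the resulting decrease in training error,
and $1/\lambda$ is the complexity parameter.

\appendices

\section{Proof of Theorem~\ref{thm:poly}}

As in~\cite{NT}, we group strings by composition. The difference is that we
let membership of a string in a tree depend on the compositions of all its
prefixes, a property that pruning preserves. Write $t(\y)$ for the
composition of $\y$, and $e_\gamma$ for that of the one-letter string
$\gamma$.

We first compute the weights. Extend the definition of $v$ to strings of
length $\kappa$. Then
\begin{equation*}
    v(y^n)=\sum_{x^n}\Pp(S\leq n\mid X^n=x^n)
    \prod_{i=1}^n\Pp(X_1=x_i,Y_1=y_i),
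    \qquad
    u(\y)=\sum_{\gamma\in\mc{Y}}v(\y\gamma)-v(\y).
\end{equation*}
A term of the first sum is determined by the joint composition
$(k_{x\gamma})$ of $(x^n,y^n)$. If $t(y^n)=t$ and
$\sum_x k_{x\gamma}=t_\gamma$ for all $\gamma$, this joint composition arises
from exactly $\prod_\gamma\big(t_\gamma!/\prod_x k_{x\gamma}!\big)$ strings
$x^n$. So $u(\y)$ and $v(\y)$ depend only on $t=t(\y)$, and we denote them by
$u(t)$ and $v(t)$. There are at most $(\kappa+1)^{|\mc{X}||\mc{Y}|}$ joint
compositions of length at most $\kappa$. With powers and factorials
tabulated, all weights are found in $O(\kappa^{|\mc{X}||\mc{Y}|})$
operations.

Nodes have $K\leq\kappa^{|\mc{Y}|}$ distinct compositions. For a set $Z$ of
these, let $C[Z]$ be the tree of nodes all of whose prefixes have their
composition in $Z$. The complete tree has this form. We show that one
iteration takes $C=C[Z]$ to a tree of the same form in $O(K)$ operations.

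For $f\in\{u,v\}$ compute, from the longest compositions to the shortest,
\begin{equation*}
    f_Z(t)\defeq
    \begin{cases}
        f(t)+\sum_{\gamma\in\mc{Y}}f_Z(t+e_\gamma) & \text{if $t\in Z$},\\
        0 & \text{otherwise}.
    \end{cases}
\end{equation*}
For $\y\in C$, we have $\y\gamma\in C$ if and only if
$t(\y)+e_\gamma\in Z$. Hence $f(C_{\y})$ obeys the same recursion, and equals
$f_Z(t(\y))$. In particular $C$ has false-alarm probability $1-u_Z(0)$ and
delay $v_Z(0)$, and
\begin{equation*}
    g(\y,C)=\frac{v_Z(t(\y))}{u_Z(t(\y))},\qquad\y\in C.
\end{equation*}

The compositions occurring in $C$ are those reached from $0$ by steps
$e_\gamma$ along a path lying in $Z$, and one forward pass finds them. Let
$Z^*$ consist of those among them that maximize $v_Z/u_Z$. Pruning removes a
node of $C$ exactly when one of its prefixes has its composition in $Z^*$.
The pruned tree is therefore $C[Z\setminus Z^*]$.

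All of this takes $O(K)$ operations. The set $Z^*$ is nonempty whenever $C$
is, so there are at most $K+1$ iterations, at a total cost of
$O(\kappa^{2|\mc{Y}|})$. \qed

\begin{thebibliography}{9}

\bibitem{NT}
U.~Niesen and A.~Tchamkerten, ``Tracking stopping times through noisy
observations,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1,
pp.~422--432, 2009. Statement numbers refer to arXiv:math/0701261.

\bibitem{Sh}
A.~N. Shiryaev, ``On optimum methods in quickest detection problems,''
\emph{Theory Probab. Appl.}, vol.~8, no.~1, pp.~22--46, 1963.

\bibitem{BFOS}
L.~Breiman, J.~H. Friedman, R.~A. Olshen, and C.~J. Stone,
\emph{Classification and Regression Trees}. Wadsworth, 1984.

\bibitem{R}
B.~D. Ripley, \emph{Pattern Recognition and Neural Networks}. Cambridge
University Press, 1996.

\bibitem{CLG}
P.~A. Chou, T.~Lookabaugh, and R.~M. Gray, ``Optimal pruning with
applications to tree-structured source coding and modeling,'' \emph{IEEE
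Trans. Inf. Theory}, vol.~35, no.~2, pp.~299--315, 1989.

\bibitem{To}
D.~M. Topkis, ``Minimizing a submodular function on a lattice,''
\emph{Oper. Res.}, vol.~26, no.~2, pp.~305--321, 1978.

\bibitem{Ho}
W.~A. Horn, ``Single-machine job sequencing with treelike precedence ordering
and linear delay penalties,'' \emph{SIAM J. Appl. Math.}, vol.~23, no.~2,
pp.~189--202, 1972.

\bibitem{Si}
J.~B. Sidney, ``Decomposition algorithms for single-machine sequencing with
precedence relations and deferral costs,'' \emph{Oper. Res.}, vol.~23, no.~2,
pp.~283--298, 1975.

\bibitem{DFL}
V.~Dose, F.~Furini, and M.~Locatelli, ``Optimal macroitem sequences in the
precedence constrained knapsack problem,'' preprint, Optimization Online,
June 2026.

\end{thebibliography}

\end{document}
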